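# A short proof of the differential Artin–Rees theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cid-Ruiz and Jeffries proved that, in a nonreduced algebra without embedded primes, finitely many differential operators detect membership in the powers of all ideals, up to a uniform shift. We give a one-page proof. We embed the ring in a ring of truncated Taylor expansions and apply Huneke's uniform Artin–Rees theorem once for each of its two module structures. The argument constructs the Noetherian operators instead of quoting their existence, and it needs no filtration of the original ring. It also extends to arbitrary finitely generated modules, with embedded primes allowed.

## 1. Introduction

Throughout, $k$ is an arbitrary field, rings are commutative, and a *finite* module is a finitely generated one. For a $k$-linear map $\delta$ between modules over a $k$-algebra $R$, and for $r\in R$, put
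$$[\delta,r](f)=\delta(rf)-r\delta(f).$$
The map $\delta$ is a *differential operator of order at most $e$* if all its $(e+1)$-fold iterated brackets with elements of $R$ vanish. Differential operators $\delta_1,\dots,\delta_m\colon R\to R_{\rm red}=R/\sqrt0$ form a *set of Noetherian operators for $R$* if their common kernel is zero.

**Theorem 1** (Cid-Ruiz–Jeffries [CJ, Theorem A]). *Let $R$ be essentially of finite type over $k$, with no embedded associated primes. There exist a set of Noetherian operators $\delta_1,\dots,\delta_m\colon R\to R_{\rm red}$ and an integer $c\ge0$ with the following property. For every ideal $J\subseteq R$ with image $I\subseteq R_{\rm red}$, every $n\ge0$ and every $f\in R$,*
$$\delta_1(f),\dots,\delta_m(f)\in I^{n+c}\quad\Longrightarrow\quad f\in J^n .$$

### Previous work

Huneke [H] proved uniform Artin–Rees and Briançon–Skoda theorems, the latter for reduced rings. Ma, McDonald, R.G. and Schwede [MMRS] extended them to quasi-excellent rings of finite dimension. Using residue currents, Sznajdman [S] proved a Briançon–Skoda theorem for nonreduced analytic spaces in terms of Noetherian operators, and Andersson [A] gave a global version. Cid-Ruiz and Jeffries deduced the algebraic analogue of Sznajdman's theorem from Theorem 1.

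The only proof of Theorem 1 that I know of is the one in [CJ]. (The introduction of [MMRS] also points to related work of Katz and Polstra, which I have not seen.) The proof in [CJ] has five stages.

1. It filters $R$ by ideals whose successive quotients embed in rings $R/\mathfrak p$ with $\mathfrak p\in\operatorname{Ass}R$.
2. It describes the ideals of this filtration by differential operators. This uses primary decomposition, localization of differential operators, and the existence theorem for Noetherian operators from [C].
3. For each quotient, it selects an operator of minimal order and identifies the induced map with multiplication by a fraction.
4. It applies Huneke's uniform Artin–Rees theorem twice for each quotient.
5. It corrects $f$ by descending induction along the filtration, tracking the errors made by earlier corrections.

### What is new

We replace these stages by one observation. The operators can be chosen so that $\delta=(\delta_1,\dots,\delta_m)$ is a composite of two *linear* injections of finite modules,
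$$R\ \hookrightarrow\ S\ \hookrightarrow\ (R_{\rm red})^m .$$
The two maps are linear for different module structures on the ring $S$. These structures agree modulo a nilpotent ideal, so passing from one to the other costs only a fixed shift in the exponent.

Section 2 contains the entire proof. It uses no lemma of [CJ], and no fact about differential operators beyond the definition above. Besides basic commutative algebra, it quotes two results.

**Krull's intersection theorem** [M, Theorem 8.9]. *Let $\Delta$ be an ideal of a Noetherian ring and $V$ a finite module. Then $\bigcap_j\Delta^jV$ is annihilated by an element of $1+\Delta$.*

**Uniform Artin–Rees** [H, Theorem 4.12]. *Let $C$ be essentially of finite type over $k$, and let $N\subseteq M$ be finite $C$-modules. There is an integer $c\ge 0$ such that $N\cap I^{n+c}M\subseteq I^nN$ for all ideals $I\subseteq C$ and all $n\ge0$.*

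We call such a $c$ an *Artin–Rees number* for $N\subseteq M$. This is the same theorem of Huneke on which [CJ] relies.

Sections 3 and 4 are supplements and are not needed for Theorem 1. Section 3 extends the theorem to all finite modules. Section 4 shows that the dependence on uniform Artin–Rees is common to every possible proof.

The ring $S$ is a quotient of Grothendieck's ring of principal parts [G, §16]. Obtaining Noetherian operators from powers of the diagonal ideal is an idea of Brumfiel [B], developed by Cid-Ruiz [C]. Step 1 below is a direct proof of a form of their existence theorem. Comparing the powers of two ideals that agree modulo a nilpotent ideal is also standard. The new point is to apply Artin–Rees to both module structures of $S$.

## 2. Proof of Theorem 1

Put $A=R_{\rm red}$, and let $W$ be the set of nonzerodivisors of $R$. Since $R$ has no embedded primes, $W$ is the complement of the union of the minimal primes. Hence $Q=W^{-1}R$ is an Artinian ring containing $R$, and $K=W^{-1}A=Q_{\rm red}$ is a finite product of fields containing $A$. Write $q\mapsto\bar q$ for the map $Q\to K$, and set
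$$B=K\otimes_kQ,\qquad \Delta=\ker\bigl(B\to K,\ \ a\otimes q\mapsto a\bar q\bigr).$$
The rings $B$ and $A\otimes_kR$ are essentially of finite type over $k$, hence Noetherian.

**Step 1. For some $e\ge0$, the map $Q\to B/\Delta^{e+1}$, $f\mapsto1\otimes f$, is injective.**

As $e$ grows, the kernels form a descending chain of ideals of the Artinian ring $Q$, so they stabilize. Let $f$ lie in the stable kernel. Then $1\otimes f\in\bigcap_j\Delta^j$, so Krull's theorem gives $u\in1+\Delta$ with $u(1\otimes f)=0$.

Write $u=\sum a_i\otimes q_i$ with the $a_i$ linearly independent over $k$. From $\sum a_i\otimes q_if=0$ we get $q_if=0$ for all $i$. Since $\sum a_i\bar q_i=1$, the $q_i$ generate the unit ideal modulo nilpotents, and hence generate the unit ideal of $Q$. So $f=0$.

**Step 2. The operators.**

Fix such an $e$, and let $S$ be the image of $A\otimes_kR$ in $B/\Delta^{e+1}$. It is a Noetherian ring, generated by the images of the $k$-algebra maps
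$$\alpha\colon A\to S,\ \ a\mapsto a\otimes1,\qquad\qquad \beta\colon R\to S,\ \ r\mapsto1\otimes r .$$
By Step 1, $\beta$ is injective. The ideal $D=S\cap(\Delta/\Delta^{e+1})$ of $S$ satisfies
$$D^{e+1}=0,\qquad \beta(r)-\alpha(\bar r)\in D\quad\text{for all }r\in R. \tag{$*$}$$
Thus each of $\alpha$ and $\beta$ maps onto $S/D$. Each $D^j/D^{j+1}$ is a finite $S/D$-module, and $D$ is nilpotent. So $S$ is finite both as an $A$-module via $\alpha$ and as an $R$-module via $\beta$.

The $K$-span of $S$ in $B/\Delta^{e+1}$ is a finite module over a finite product of fields, so it embeds $K$-linearly in some $K^m$. Multiply this embedding by a common denominator for the images of finitely many $A$-module generators of $S$. This gives an $A$-linear injection $\varphi\colon S\to A^m$. Define
$$\delta=(\delta_1,\dots,\delta_m)=\varphi\circ\beta\colon R\longrightarrow A^m .$$

The map $\delta$ is $k$-linear and injective. Since $\varphi$ is $A$-linear, bracketing a map of the form $f\mapsto\varphi(s\beta(f))$ with $r\in R$ replaces $s$ by $s\cdot(\beta(r)-\alpha(\bar r))$. By $(*)$, all $(e+1)$-fold brackets of $\delta$ therefore vanish. So $\delta_1,\dots,\delta_m$ is a set of Noetherian operators for $R$.

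**Step 3. The containment.**

Let $c_1$ be an Artin–Rees number for the $A$-modules $\varphi(S)\subseteq A^m$. Let $c_2$ be one for the $R$-modules $\beta(R)\subseteq S$, where $R$ acts via $\beta$. Put
$$c=c_1+e+c_2 .$$

Suppose that $\delta(f)=\varphi(\beta(f))$ lies in $I^{n+c}A^m$. By the choice of $c_1$ and the injectivity of $\varphi$, we have $\beta(f)\in(\alpha(I)S)^{n+c_2+e}$. By $(*)$,
$$(\alpha(I)S)^{n+c_2+e}\ \subseteq\ (\beta(J)S+D)^{n+c_2+e}\ \subseteq\ (\beta(J)S)^{n+c_2},$$
because a nonzero product has at most $e$ factors from $D$. By the choice of $c_2$, we get $\beta(f)\in\beta(J^n)$. Since $\beta$ is injective, $f\in J^n$. $\qquad\blacksquare$

**Example.** For $R=k[x,w]/(w^2)$ and $A=k[x]$, one can take $e=1$. Then $S=A[t,w]/(t,w)^2$, and $\beta(f)=f(x+t,w)$ is the first-order Taylor expansion of $f$ along $w=0$. Its coordinates in the basis $1,t,w$ are $f$, $\partial_xf$ and $\partial_wf$, evaluated at $w=0$.

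## 3. Modules and embedded primes

The same argument handles any finite module, provided the operators take values in the rings $R/\mathfrak p$ for all associated primes $\mathfrak p$. These are the targets used for differential primary decompositions in [CS].

**Theorem 2.** *Let $R$ be any algebra essentially of finite type over $k$, and let $M$ be a finite $R$-module. There exist finitely many differential operators $\delta_i\colon M\to R/\mathfrak p_i$, with $\mathfrak p_i\in\operatorname{Ass}M$, and an integer $c\geq 0$ such that, for all ideals $J\subseteq R$, all $n\ge0$ and all $f\in M$,*
$$\delta_i(f)\in J^{n+c}(R/\mathfrak p_i)\ \text{ for all } i\quad\Longrightarrow\quad f\in J^nM .$$

Taking $J=0$ and $n=1$ shows that the $\delta_i$ have common kernel zero.

*Proof.* Fix $\mathfrak p\in\operatorname{Ass}M$. Put $A=R/\mathfrak p$ and $Q=R_{\mathfrak p}$, and let $K$ be the residue field of $Q$. Define $B$ and $\Delta$ as in Section 2. Then $V=K\otimes_kM_{\mathfrak p}$ is a finite $B$-module.

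The socle of $M_{\mathfrak p}$ has finite length, so the kernels of the $Q$-linear maps
$$\operatorname{soc}M_{\mathfrak p}\to V/\Delta^{e+1}V,\qquad f\mapsto1\otimes f,$$
stabilize as $e$ grows. As in Step 1, an element of the stable kernel is killed by elements $q_i\in Q$ satisfying a relation $\sum a_i\bar q_i=1$ in $K$. Some $q_i$ is then a unit of the local ring $Q$, so the stable kernel is zero. Choose one $e$ for which these maps are injective for every $\mathfrak p\in\operatorname{Ass}M$.

Define $S$ and $D$ as in Step 2. As there, $(*)$ holds and $S$ is finite over both $A$ and $R$. Let $T(\mathfrak p)$ be the image of $A\otimes_kM$ in $V/\Delta^{e+1}V$. It is a finite $S$-module, hence finite over $A$ (acting on the left factor) and over $R$ (acting on the right factor). The map
$$\beta_{\mathfrak p}\colon M\to T(\mathfrak p),\qquad f\mapsto1\otimes f,$$
is $R$-linear. Clearing denominators gives an $A$-linear injection $\varphi_{\mathfrak p}\colon T(\mathfrak p)\to A^{m(\mathfrak p)}$. By the bracket computation in Step 2, the coordinates of $\varphi_{\mathfrak p}\circ\beta_{\mathfrak p}$ are differential operators. Let the $\delta_i$ be all these coordinates, for all $\mathfrak p\in\operatorname{Ass}M$.

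The $R$-linear map $(\beta_{\mathfrak p})_{\mathfrak p}\colon M\to\bigoplus_{\mathfrak p}T(\mathfrak p)$ is injective. Otherwise its kernel would contain an element whose annihilator is some $\mathfrak p\in\operatorname{Ass}M$. That element would give a nonzero element of $\operatorname{soc}M_{\mathfrak p}$ mapping to zero, contrary to the choice of $e$.

Let $c_2$ be an Artin–Rees number for this injection, and let $c_1$ be a common one for the injections $\varphi_{\mathfrak p}$. Put $c=c_1+e+c_2$. If $f$ satisfies the hypothesis, then as in Step 3 the choice of $c_1$ and $(*)$ give $\beta_{\mathfrak p}(f)\in J^{n+c_2}T(\mathfrak p)$ for every $\mathfrak p$, with $J$ acting on the right factor. By the choice of $c_2$, we get $f\in J^nM$. $\qquad\blacksquare$

## 4. The role of uniform Artin–Rees

We apply Huneke's theorem to modules, as it is stated in [H], whereas [CJ] applies it to ideals in domains. Part (a) below shows that this makes no difference in strength. Part (b) shows that any proof of Theorem 1 must either use uniform Artin–Rees or reprove it.

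**Proposition 3.** *For algebras essentially of finite type over $k$, the uniform Artin–Rees theorem follows directly from either of the following:*

*(a) its special case in which $M=C$ is a domain and $N$ is an ideal;*

*(b) Theorem 1.*

*Proof.* Let $N\subseteq M$ be finite $C$-modules. Write $C$ as a quotient of a domain $A=A_0[x,y]$, where $A_0$ is a localization of a polynomial ring over $k$ and the variables $x,y$ map to zero. Choose a surjection $F\to M$ from a finite free $A$-module, and let $L\subseteq F$ be the preimage of $N$. An Artin–Rees number for $L\subseteq F$ is also one for $N\subseteq M$, so it suffices to find the former.

(a) Take an Artin–Rees number $c$ for the ideal generated by $L$ in the domain $\operatorname{Sym}_AF$. Apply it to ideals extended from $A$ and take the parts of degree one. This gives $L\cap I^{n+c}F\subseteq I^nL$.

(b) Let $R=A\oplus L$, with $L^2=0$. Then $R_{\rm red}=A$. Every element of $R$ outside $L$ is a nonzerodivisor, so $R$ has no embedded primes. Take $\delta_i$ and $c$ from Theorem 1, and let $e$ bound the orders of the $\delta_i$.

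Each $\delta_i$ restricts to a differential operator of $A$-modules $L\to A$. Differential operators extend uniquely to localizations, with the same bound on the order (see [G, §16.8] or [CS, §2]). Since $(x,y)F\subseteq L$, we have $L_x=F_x$ and $L_y=F_y$. The extension of $\delta_i$ to $L_{xy}$ therefore maps $F$ into $A_x\cap A_y=A$. So $\delta_i|_L$ extends to an operator $F\to A$ of order at most $e$.

Any operator $\delta\colon F\to A$ of order at most $e$ satisfies $\delta(I^{t+e}F)\subseteq I^t$. This is clear if $t=0$ or $e=0$. In general it follows by induction on $t+e$ from the identity $\delta(rg)=r\delta(g)+[\delta,r](g)$.

Now let $f\in L\cap I^{n+c+e}F$. Then $\delta_i(f)\in I^{n+c}$ for all $i$. Theorem 1 with $J=IR$ gives $f\in L\cap I^nR=I^nL$. So $c+e$ is an Artin–Rees number for $L\subseteq F$. $\qquad\blacksquare$
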